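# Subdiffusive growth of the width of a parametrically excited Bose–Einstein condensate in a harmonic trap with a modulated optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Gross–Pitaevskii equation for a cigar-shaped condensate in a harmonic trap and a time-dependent optical lattice. Simulations of this system show collapse and revival of the width oscillations for weak modulation, and an instability that spreads the cloud for strong modulation. We prove a limit on this instability that holds for all times and needs no smallness or non-resonance assumption. The net work done by the lattice in a time $T$ is at most $C(1+T)^{4/5}$, with one constant $C$ for all initial states. Hence the mean heating rate tends to zero, and the rms width grows at most as $T^{2/5}$. The best bounds previously available were, to our knowledge, $T$ for the energy and $T^{1/2}$ for the width.

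## I. INTRODUCTION

A condensate whose confinement is modulated in time can draw energy from the drive by amplifying pairs of Bogoliubov excitations. This mechanism produces Faraday waves in elongated clouds [1], and it accounts for the response to a modulated lattice depth [2,3]. Verma, Bhattacherjee and ManMohan [4] studied a modulated lattice together with an axial harmonic trap, using simulations and a Gaussian ansatz. They described a competition between the two potentials. Weak modulation gives collapse and revival of the width oscillations, while strong modulation makes the width grow and spreads the atoms over more and more sites. They gave no law for this growth. Instability rates in driven lattices have since been calculated [5] and measured [6], but these rates describe the early, linear stage. Without a drive, the trapped one-dimensional equation behaves as if it were nearly integrable [7].

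Less is known rigorously. For general time-dependent potentials of at most quadratic growth, the width grows at most exponentially [8,9]. For a bounded lattice, the energy identity of Ref. [8] improves this to $O(t)$ for the energy and $O(t^{1/2})$ for the width. We know of no better bound for the interacting problem. The polynomial bounds of Refs. [10,11] concern higher Sobolev norms and take a conserved energy as their starting point. Much stronger bounds hold for linear oscillators with quasi-periodic perturbations in suitable symbol classes [12], or with small oscillatory perturbations at most frequencies [13]. Bounds on heating in spin systems require a high driving frequency [14].

Here we prove that the energy of the interacting condensate grows at most as $t^{4/5}$ and its width at most as $t^{2/5}$. The result covers every modulation amplitude and frequency and either sign of the interaction, so it includes the whole unstable regime of Ref. [4].

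Several tools are borrowed. We use the Riccati form of the Zakharov–Shabat problem [15], in the spirit of the low-regularity conservation laws of Ref. [16]. A moving spectral parameter was used for linear potentials by Chen and Liu [17]. Modified energies that disregard low frequencies appear in Ref. [10], and our bilinear estimate is the oscillator version of that of Ozawa and Tsutsumi [18]. The new ingredients are a nonlinear resolvent adapted to the trap, and an energy cutoff that moves so as to avoid concentrations of atoms.

## II. MODEL

The dimensionless Gross–Pitaevskii (GP) equation of Ref. [4] is

$$i\phi_\tau=\Big[-\tfrac12\partial_X^2+\tfrac\gamma2X^2+V_0(1+\alpha\sin\omega_r\tau)\sin^2kX+\eta_{1D}|\phi|^2\Big]\phi , \tag{1}$$

with $\gamma>0$ and $\int|\phi|^2dX=1$. Set $x=\gamma^{1/4}X$, $t=\sqrt\gamma\,\tau/2$ and $\phi=\gamma^{1/8}u$, and absorb the spatial average of the lattice into a phase. Then

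$$iu_t=(H+V+2g|u|^2)u,\qquad H=-\partial_x^2+x^2,\qquad \int|u|^2dx=1, \tag{2}$$

where $g=\gamma^{-1/4}\eta_{1D}$ and $V=-\gamma^{-1/2}V_0(1+\alpha\sin\omega_r\tau)\cos(2k\gamma^{-1/4}x)$.

More generally, we allow any $g\in\mathbb R$ and any real finite sum

$$V(x,t)=\sum_j b_j(t)e^{iq_jx},\qquad q_j\in\mathbb R\setminus\{0\}, \tag{3}$$

where $b_j\in C^2$ and $b_j,\dot b_j,\ddot b_j$ are bounded. This includes shaken lattices, superlattices and aperiodic drives. We write $W=x^2+V$.

Equation (2) is globally well posed in $L^2$ and conserves the norm. It also preserves finiteness of the energy and the Schwartz class [8]. The energy satisfies

$$E(t)=\int\big(|u_x|^2+W|u|^2+g|u|^4\big)dx,\qquad \dot E=\int V_t|u|^2dx . \tag{4}$$

## III. ANALYTICAL RESULTS

**Theorem.** *There is a constant $C$, depending only on $g$, the $q_j$ and the bounds on $b_j,\dot b_j,\ddot b_j$, such that every finite-energy solution of Eq. (2) satisfies*

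$$|E(t)-E(t')|\le C\,(1+|t-t'|)^{4/5}\qquad\text{for all }t,t'. \tag{5}$$

Since $|g|\int|u|^4\le|g|\,\|u_x\|_2\le\|u_x\|_2^2+g^2/4$, we have $\int x^2|u|^2\le E+\sup|V|+g^2/4$. This turns Eq. (5) into a bound on the width $X_{rms}=(\int X^2|\phi|^2dX)^{1/2}$.

**Corollary.** *For all $\gamma>0$ and all $\alpha,\omega_r,V_0,k,\eta_{1D}$, every finite-energy solution of Eq. (1) satisfies*

$$X_{rms}(\tau)\le C'(1+\tau)^{2/5},\qquad \tau\ge0,$$

*where $C'$ depends only on these parameters and the initial energy.*

The absorbed power, averaged over any window of length $T$, is therefore $O(T^{-1/5})$. The instability cannot settle into heating at a constant rate, and even an arbitrarily weak trap forces the cloud to spread more slowly than diffusively. Modulation of the trap frequency is quite different, since it can drive exponential growth indefinitely [19].

The following picture motivates the proof but is not used in it. An atom of energy $N^2$ exchanges energy with the lattice mainly near its turning points, at a mean rate $O(N^{-1/2})$. Atoms of low energy can absorb at a rate $O(1)$, but they can keep doing so only if interactions carry the energy upward. We show that the flux through a well-chosen energy of order $N^2$ is also $O(N^{-1/2})$. The energy gained in a time $T$ is then $O(N^2+TN^{-1/2})$, and the choice $N=T^{2/5}$ gives Eq. (5).

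## IV. MODIFIED ENERGY ANALYSIS

By Eq. (4) and continuity of the flow in $L^2$, it suffices to treat Schwartz solutions. Let $N\ge N_0$ be a large parameter and $I=[t_0,t_1]$ an interval of length at most one. The constant $N_0$ and all constants in $\lesssim$ and $O(\cdot)$ depend only on the quantities named in the theorem. We write $\|\cdot\|_p$ for spatial norms and $\langle f,h\rangle=\int\bar fh\,dx$. Space-time norms and integrals are taken over $I\times\mathbb R$.

Put $\delta=N^{3/2}$. The spectral parameter $z$ ranges over the simply connected domain

$$D=\{z:\ |z|<6N^2,\ s>\delta/2\},\qquad s=\operatorname{dist}(z,[0,\infty)).$$

For $z\in D$ define

$$\ell=\frac sN,\qquad \sigma=\Big(\frac{\ell}{N}\Big)^{1/2},\qquad \epsilon=\frac1{s^2\ell}=\frac N{s^3},\qquad R=(H-z)^{-1},\qquad S=sR .$$

Since $N^{1/2}\lesssim\ell\lesssim N$, we have $\ell^2\lesssim s\lesssim\ell^3$ and $\ell^{-1/2}\lesssim\sigma\lesssim1$. Also $\|S\|\le1$, $\|H^{1/2}S\|\lesssim N$ and $\|HS\|\lesssim N^2$. Finally, let $K=x\partial_x$.

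### A. Space-time estimates

Define

$$\|f\|_I=\|f\|_{L^\infty_tL^2_x}+\|(i\partial_t-H)f\|_{L^1_tL^2_x}.$$

Clearly $\|\psi(H)f\|_I\le\sup|\psi|\,\|f\|_I$. The commutators $[H,x]=-2\partial_x$, $[H,\partial_x]=-2x$ and $[H,K]=-2(\partial_x^2+x^2)$ give

$$\|xf\|_I+\|f_x\|_I\lesssim\|H^{1/2}f\|_I,\qquad \|Kf\|_I\lesssim\|Hf\|_I . \tag{6}$$

**Lemma 1.** *We have $\|u\|_I\lesssim1$ and*

$$\|f\|_{L^4_tL^\infty_x}+\|f\|_{L^4_{t,x}}+\|f\|_{L^6_{t,x}}\lesssim\|f\|_I,\qquad \|f\bar h\|_{L^2_tH^{1/2}_x}\lesssim\|f\|_I\|h\|_I . \tag{7}$$

*Proof.* By Duhamel's formula and Minkowski's inequality, it suffices to prove (7) for $f=e^{-itH}f_0$ and $h=e^{-itH}h_0$. The first bound is then the local Strichartz estimate for the oscillator [8].

For the second, put $\xi=-i\partial_x$, so that $e^{itH}xe^{-itH}=x\cos2t+\xi\sin2t$. The Fourier transform of $f\bar h$ at wave number $k$ is $\mathcal W(k\cos2t,k\sin2t)$, where $\mathcal W(a,b)=\langle h_0,e^{-i(ax+b\xi)}f_0\rangle$. We have $|\mathcal W|\le\|f_0\|_2\|h_0\|_2$, which controls $|k|\le1$. By Plancherel's theorem, $\iint|\mathcal W|^2da\,db=2\pi\|f_0\|_2^2\|h_0\|_2^2$. Since $da\,db=2|k|\,dk\,dt$, this controls $|k|\ge1$.

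Equations (2) and (7) give $\|u\|_I\le1+C|I|+C|I|^{1/2}\|u\|_I^2$. A continuity argument bounds $\|u\|_I$ on intervals of a fixed short length, and boundedly many of these cover $I$. ∎

By duality, for any Lipschitz coefficient $c$,

$$\Big|\iint c\,f_1\bar f_2\,(f_3\bar f_4)_x\Big|\lesssim\sup(|c|+|c_x|)\prod_j\|f_j\|_I . \tag{8}$$

The next lemma says that energetic atoms absorb little.

**Lemma 2.** *For bounded $\psi$,* $\big|\int_I\langle u,V_t\psi(H)u\rangle dt\big|\lesssim\|H^{-1/4}\psi(H)\|$.

*Proof.* For $q\ne0$ and $t\in I$, the operator $P(t)=\int_{t_0}^te^{it'H}e^{iqx}e^{-it'H}dt'$ has Weyl symbol $\int_{t_0}^te^{iq(x\cos2t'+\xi\sin2t')}dt'$. The critical points of the phase are nondegenerate. By van der Corput's lemma, the symbol and each of its derivatives are therefore $O((1+x^2+\xi^2)^{-1/4})$, uniformly in $t_0$ and $t$.

Such bounds multiply under composition, and symbols with all derivatives bounded define bounded operators [20]. Thus $xP^*P$ and $\xi P^*P$ are bounded, which gives $(P^*P)^2\lesssim H^{-1}$. The square root is operator monotone, so $P^*P\lesssim H^{-1/2}$. Hence $\|P\psi(H)\|\lesssim\|H^{-1/4}\psi(H)\|$.

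Now put $f=e^{itH}u$. Each term of $V$ contributes $\int_I\dot b_j\langle f,\dot P\psi(H)f\rangle dt$, with $q=q_j$. Integrating by parts proves the claim, because $\ddot b_j$ is bounded and $\|f_t\|_{L^1_tL^2_x}\le\|u\|_I\lesssim1$. ∎

### B. Sparsely populated energies

Call $f$ *sparse at $z$* if $\|f\|_I\lesssim1$ and $\|Sf\|_I\lesssim\sigma$. Bounded functions of $H$ preserve this property, and $S$ may be replaced by $S^*$ in the definition.

For such $f$, the identity $HS=s+zS$ gives $\|HSf\|_I\lesssim N^2\sigma$. Using $H^{1/2}\le N+H/N$ and Eq. (6), we find

$$\|xSf\|_I+\|(Sf)_x\|_I\lesssim N\sigma,\qquad \|KSf\|_I\lesssim N^2\sigma . \tag{9}$$

In particular, $N^{-2}KSf$ is also sparse.

**Lemma 3.** *If $\|Su(t)\|_2\lesssim\sigma$ at one time $t\in I$, then $u$ is sparse at $z$.*

*Proof.* Write $V+2g|u|^2=\Gamma+\Gamma'$, where $\Gamma$ is $V$ plus a smooth real projection of $2g|u|^2$ onto wave numbers $\lesssim\ell$. Then $f=Su$ obeys

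$$(i\partial_t-H)f=\Gamma f+F,\qquad F=R\big[2(\Gamma_xf)_x-\Gamma_{xx}f\big]+S(\Gamma'u).$$

By Lemma 1, the $L^1_tL^2_x$ norms of $\Gamma_xf$, $\Gamma_{xx}f$ and $\Gamma'u$ are $O(\ell^{1/2})$, $O(\ell^{3/2})$ and $O(\ell^{-1/2})$, respectively. Since $\|R\partial_x\|\lesssim\ell^{-1}$ and $\|R\|\lesssim\ell^{-2}$, we get $\|F\|_{L^1_tL^2_x}\lesssim\ell^{-1/2}\lesssim\sigma$.

As $\Gamma$ is real, it follows that $\|f\|_{L^\infty_tL^2_x}\lesssim\sigma$. The bound $\|\Gamma\|_{L^1_tL^\infty_x}\lesssim1$ then gives $\|f\|_I\lesssim\sigma$. ∎

Define $[f_1,f_2,f_3,f_4]=\iint f_1\bar f_2f_3\bar f_4$. This form is symmetric under $1\leftrightarrow3$ and under $2\leftrightarrow4$.

**Lemma 4.** *If all $f_j$ are sparse at $z$, then*

$$[Sf_1,f_2,f_3,f_4]=[f_1,S^*f_2,f_3,f_4]+O(1/N).$$

*Proof.* With $f=Sf_1$ and $h=S^*f_2$, we have $f\bar f_2-f_1\bar h=s^{-1}(f_x\bar h-f\bar h_x)_x$. By Eqs. (8) and (9), the difference of the two forms is $O(N\sigma^2/s)=O(1/N)$. ∎

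We may also commute $S$ with $N^{-2}K$ in the first slot at a cost $O(1/N)$. Indeed, $[S,K]=s^{-1}S[K,H]S$ has norm $O(N^2/s)$, and the form is bounded by $\|f_1\|_{L^\infty_tL^2_x}\prod_{j>1}\|f_j\|_{L^6_{t,x}}$.

### C. A nonlinear resolvent

Let $n=\sqrt{W-z}$, with $\kappa=\operatorname{Re}n>0$, and put

$$w=\frac1{2n},\qquad m_\pm=n\mp\frac{W_x}{4n^2},\qquad Q=-\frac{W_{xx}}{4n^2}+\frac{5W_x^2}{16n^4}.$$

Direct differentiation gives

$$\pm\partial_xm_\pm+m_\pm^2=W+Q-z,\qquad \pm w_x=2m_\pm w-1 . \tag{10}$$

Any square root with positive real part satisfies $|n|\kappa\ge\frac12\operatorname{dist}(n^2,(-\infty,0])$. Here this distance is at least $s/2$. For $|x|\le4N$ we have $|n|+|W_x|\lesssim N$, and for $|x|\ge4N$ both $\kappa$ and $|n|$ are comparable to $|x|$. Hence

$$|n|\kappa\gtrsim s,\qquad \kappa\gtrsim\ell,\qquad |W_x|\lesssim|n|\kappa/\ell,\qquad |n_x|\lesssim\min(\kappa/\ell,\,N). \tag{11}$$

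Differentiating the definitions and using $\ell^2\lesssim s\lesssim\ell^3$, we obtain

$$|Q|+|\partial_xm_\pm-n_x|\lesssim\ell^{-2},\quad |Q_x|+|Q_t|\lesssim s^{-1},\quad |\partial_tm_\pm|\lesssim|n|^{-1},\quad |w_t|\lesssim|n|^{-3}. \tag{12}$$

For $\|\beta\|_1\le1$, let $A_\pm[\beta]=(\pm\partial_x+m_\pm+\beta)^{-1}$, defined by integration from $\mp\infty$, and write $A_\pm=A_\pm[0]$. If $\omega$ is a fixed product of powers of $|n|$ and $\kappa$, and $1\le p<\infty$, then

$$\|\omega\kappa A_\pm[\beta]f\|_p\lesssim\|\omega f\|_p,\qquad \|A_\pm f\|_\infty\lesssim\ell^{-1/2}\|f\|_2 . \tag{13}$$

To see this, note that $\operatorname{Re}m_\pm\ge\kappa/2$. Thus $|A_\pm[\beta]f|\le3h$, where $\pm h_x+\kappa h/2=|f|$. The second bound follows from $\kappa\gtrsim\ell$ and the Cauchy–Schwarz inequality. For the first, multiply the equation for $h$ by $\omega^p(\kappa h)^{p-1}$ and integrate. The logarithmic derivatives of $\omega$ and $\kappa$ are $O(1/\ell)$, so $\frac14\int(\omega\kappa h)^p\le\int(\omega\kappa h)^{p-1}\omega|f|$. Hölder's inequality completes the argument.

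Now define $r_\pm$ by the Riccati equations

$$\pm\partial_xr_\pm+m_\pm r_\pm=u-g\bar u\,r_\pm^2 . \tag{14}$$

By Eq. (13), the map $r\mapsto A_\pm(u-g\bar ur^2)$ is a contraction on a ball of radius $O(\ell^{-1/2})$ in $L^\infty$. Its fixed point is analytic in $z$ and differentiable in $t$. Because $u$ is a Schwartz function, $r_\pm$ and its derivatives decay rapidly in $x$.

Put $\rho_\pm=A_\pm u$, so that $r_\pm-\rho_\pm=-gA_\pm(\bar ur_\pm^2)$. Equation (13) gives $\|\kappa(r_\pm-\rho_\pm)\|_2\lesssim1/\ell$, and hence $\|\bar ur_\pm\|_1\lesssim1/\ell$. We can therefore write $r_\pm=A_\pm[g\bar ur_\pm]u$ and conclude that

$$\|\kappa r_\pm\|_p\lesssim\|u\|_p,\qquad \|\kappa^3(r_\pm-\rho_\pm)\|_p\lesssim\|u\|_{3p}^3 . \tag{15}$$

Our nonlinear version of $\langle u,Ru\rangle$ is

$$\Phi(t,z)=\int w\,\bar u\,(r_++r_-)\,dx .$$

By Eq. (10),

$$H+V+Q-z=(\pm\partial_x+m_\pm)(\mp\partial_x+m_\pm). \tag{16}$$

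Since $m_++m_-=1/w$, the inverse of this operator is $\tilde R=w(A_++A_-)$. The resolvent identity gives $\|\tilde R-R\|\lesssim s^{-2}$. As $|w|\lesssim\kappa/s$, it follows that

$$|\Phi-\langle u,Ru\rangle|\lesssim\frac1{s\ell},\qquad |\Phi|\lesssim\frac1s . \tag{17}$$

### D. Equation of motion for $\Phi$

We first derive an exact identity. Take the upper sign, drop the subscript, and put

$$L=\partial_x+m+2g\bar ur,\qquad B=(z-Q+2g|u|^2)r+mu-u_x-g(m\bar u+\bar u_x)r^2 .$$

Equation (14) gives $Lr=u+g\bar ur^2$ and $L(r^2)=2ur-mr^2$. Using these relations, Eq. (2) and the time derivative of Eq. (14), we find

$$Lr_t=-m_tr+i\big[u_{xx}+g\bar u_{xx}r^2-(W+2g|u|^2)(u+g\bar ur^2)\big],$$

$$LB=(z-Q+2g|u|^2)(u+g\bar ur^2)-Q_xr+(m_x+m^2)u-u_{xx}-g\bar u_{xx}r^2-g(m_x-m^2)\bar ur^2 .$$

By Eq. (10), the combination $Y=r_t+iB$ satisfies $LY=-(m_t+iQ_x)r-2igm_x\bar ur^2$. Substituting $r_t=Y-iB$ gives the local balance law

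$$(\bar ur)_t=-i\big[(m\bar u+\bar u_x)r-|u|^2\big]_x+2im_x\bar ur+\bar uY .$$

Multiply by $w$ and integrate by parts. Remove $\bar u_x$ by a second integration by parts and Eq. (14). The resulting coefficient of $\bar ur$ is $i(2mw_x+2m_xw-w_{xx})$, which vanishes by Eq. (10). A term $-2iw_x|u|^2$ remains.

The lower sign follows by the reflection $x\to-x$, and the two terms in $w_x|u|^2$ cancel. Therefore

$$\Phi_t=\sum_\pm\int\big(w_t\bar ur_\pm\pm igw_x\bar u^2r_\pm^2+w\bar uY_\pm\big)dx, \tag{18}$$

$$Y_\pm=-A_\pm[2g\bar ur_\pm]\Big((\partial_tm_\pm\pm iQ_x)r_\pm\pm2ig(\partial_xm_\pm)\bar ur_\pm^2\Big).$$

Every term contains a derivative of the external potential. This is where the integrability of the untrapped equation enters.

**Proposition.** *If $u$ is sparse at $z$, then*

$$\Phi(t_1,z)-\Phi(t_0,z)=-\int_I\langle u,V_tR^2u\rangle dt+8ig\,[KR^3u,u,u,u]+O(\epsilon). \tag{19}$$

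*Proof.* In Eq. (18) we drop the term in $Q_x$. We then replace $r_\pm$ by $\rho_\pm$, $A_\pm[2g\bar ur_\pm]$ by $A_\pm$, and $\partial_xm_\pm$ by $n_x$. To estimate the errors we use $A[\beta]-A=-A\beta A[\beta]$, Eqs. (11)–(15) and Hölder's inequality. Each operator $A$ supplies a factor $\kappa^{-1}$, and the bounds are as follows.

| Source of error | Bound at fixed time |
|---|---|
| Term in $Q_x$ | $\sup\lvert wQ_x\rvert\kappa^{-2}\lesssim s^{-2}\ell^{-1}$ |
| Replacements in the $w_t$ and $m_t$ terms | $\sup(\lvert w_t\rvert\kappa^{-3}+\lvert wm_t\rvert\kappa^{-4})\lVert u\rVert_4^4\lesssim s^{-2}\ell^{-2}\lVert u\rVert_4^4$ |
| Replacements in the $w_x$ and $m_x$ terms | $\sup(\lvert w_x\rvert\kappa^{-4}+\lvert wm_x\rvert\kappa^{-5})\lVert u\rVert_6^6\lesssim s^{-1}\ell^{-4}\lVert u\rVert_6^6$ |
| Replacing $m_x$ by $n_x$ | $\sup\lvert w\rvert\ell^{-2}\kappa^{-3}\lVert u\rVert_4^4\lesssim s^{-1}\ell^{-4}\lVert u\rVert_4^4$ |

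By Lemma 1 and $s\lesssim\ell^3$, each error has time integral $O(\epsilon)$.

Since $\partial_tA_\pm=-A_\pm(\partial_tm_\pm)A_\pm$, the remaining quadratic terms sum to

$$\langle u,\tilde R_tu\rangle=-\langle u,\tilde R(V_t+Q_t)\tilde Ru\rangle=-\langle u,V_tR^2u\rangle+O(\epsilon).$$

Here we used Eq. (12), $\|\tilde R-R\|\lesssim s^{-2}$ and $\|[R,V_t]\|=\|R[V_t,H]R\|\lesssim N/s^2$.

For the quartic terms, note that $(\mp\partial_x+m_\pm)w=w(\mp\partial_x+m_\mp)$ as operators. Hence $\int w\bar uA_\pm f=\int wfA_\mp\bar u$. The quartic terms therefore equal $igJ$, where

$$J=\sum_\pm\mp\int\Big(\frac{W_x}{4n^3}\,\bar u+\frac{W_x}{2n^2}\,A_\mp\bar u\Big)\bar u\,(A_\pm u)^2dx .$$

Put $v=Ru$ and $\tilde v=R\bar u=\overline{R^*u}$. By Eq. (16),

$$A_\pm u=nv\mp v_x+e_\pm,\qquad e_\pm=\mp\frac{W_x}{4n^2}v-A_\pm\big((V+Q)v\big).$$

The same formula holds for $\bar u$ and $\tilde v$. Equations (7), (11) and (13) give $\|e_\pm\|_{L^4_{t,x}}\lesssim(s\ell)^{-1}$ and $\|\kappa e_\pm\|_{L^4_{t,x}}\lesssim1$. The two coefficients in $J$ are $O(\kappa/(s\ell))$ and $O(\kappa^2/(s\ell))$. Dropping all the $e_\pm$ thus changes $\int_IJ\,dt$ by $O(s^{-2}\ell^{-2})$.

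After summing over the signs, the integrand becomes

$$W_x\bar u\,(2\tilde vvv_x-\tilde v_xv^2)+\frac{W_x}{n^2}\,\bar uv_x\,(\bar uv-\tilde v_xv_x).$$

Insert $\bar u=-\tilde v_{xx}+(n^2-V)\tilde v$ in the last bracket. The result is

$$4W_x\bar u\tilde vvv_x-W_x\bar uv(\tilde vv)_x-\frac{W_x}{n^2}\bar uv_x(\tilde v_xv)_x-\frac{W_xV}{n^2}\bar uv_x\tilde vv . \tag{20}$$

By sparseness and Eq. (9), each factor $v$ or $\tilde v$ contributes $\sigma/s$ in the estimates (7) and (8). An $x$ or $\partial_x$ acting on such a factor costs $N$. Also, $W_x/n^2$ and its derivative are $O(1/\ell)$.

By Eq. (8), the second term of (20) integrates to $O(N/s^3)=O(\epsilon)$. The third integrates to $O(\ell^{-1}N^2\sigma^3/s^3)=O(\sigma\epsilon)$. By the $L^4$ estimate, the fourth term is $O(\epsilon)$, and so is the part of the first term containing $V_x$. We are left with

$$\int_IJ\,dt=8N^2s^{-3}\,[N^{-2}KSu,\ S^*u,\ Su,\ u]+O(\epsilon).$$

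Three applications of Lemma 4 turn this form into $[N^{-2}S^2KSu,u,u,u]$. Commuting $K$ to the left then gives $[N^{-2}KS^3u,u,u,u]$. Each step costs $O(1/N)$, and $N^2s^{-3}/N=\epsilon$. ∎

### E. The modified energy

For $F$ analytic in $D$ and $N^2\le\lambda\le5N^2$, define

$$F^\sharp(\zeta)=\int_{-N^2}^{\zeta}(\zeta-z)F(z)\,dz,\qquad \mathcal C_\lambda F=\frac1{2\pi i}\sum_\pm\pm\big[2F^\sharp(\lambda\pm i\delta)-F^\sharp(\lambda\pm2i\delta)\big].$$

We integrate along the polygonal paths $-N^2\to-N^2\pm iN^2\to\lambda\pm iN^2\to\zeta$. On these paths $|\zeta-z|\lesssim s$. An error $O(\epsilon)$ therefore contributes at most a constant times

$$N^{-1}+N\int_\delta^{N^2}s^{-2}ds\lesssim N^{-1/2}. \tag{21}$$

For $F=(a-z)^{-1}$ with $a>0$,

$$F^\sharp(\zeta)=\zeta+N^2+(a-\zeta)\big[\log(a-\zeta)-\log(a+N^2)\big].$$

Terms affine in $\zeta$ cancel in $\mathcal C_\lambda F$. Hence $\mathcal C_\lambda F=\chi(a-\lambda)$, where

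$$\chi(y)=\frac1\pi\operatorname{Im}\big[2(y-i\delta)\log(y-i\delta)-(y-2i\delta)\log(y-2i\delta)\big].$$

This function is a smoothed version of $\max(-y,0)$:

$$\chi''(y)=\frac{6\delta^3}{\pi(y^2+\delta^2)(y^2+4\delta^2)},\qquad \chi'(-\infty)=-1,\qquad \chi'(+\infty)=0 . \tag{22}$$

Differentiating in $a$ gives $\mathcal C_\lambda R^2=-\chi'(H-\lambda)$ and $\mathcal C_\lambda R^3=\frac12\chi''(H-\lambda)$.

Let $G(t,\lambda)=\operatorname{Re}\mathcal C_\lambda\Phi(t,\cdot)$. Roughly speaking, $E+G-\lambda$ is the energy stored above the level $\lambda$. Equation (17) and the relation $(F^\sharp)''=F$ give

$$|G|\le C_1N^2,\qquad \partial_\lambda^2G=\langle u,\chi''(H-\lambda)u\rangle+O(N^{-2}). \tag{23}$$

We let the solution select the level by defining

$$\mathcal E(t)=E(t)+\max_{N^2\le\lambda\le5N^2}\Big[G(t,\lambda)-\frac{2C_1(\lambda-3N^2)^2}{N^2}\Big].$$

Then $|\mathcal E-E|\le C_1N^2$. Comparison with $\lambda=3N^2$ shows that every maximizer lies in $[2N^2,4N^2]$.

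**Lemma 5.** *If $\lambda$ is a maximizer at some time $t\in I$, then $u$ is sparse at every $z$ on the paths defining $\mathcal C_\lambda$, with uniform constants.*

*Proof.* For $4\delta\le h\le N^2$, maximality at time $t$ gives

$$\int_{-h}^h(h-|y|)\,\partial_\lambda^2G(\lambda+y)\,dy=G(\lambda+h)+G(\lambda-h)-2G(\lambda)\le\frac{4C_1h^2}{N^2}.$$

Insert Eq. (23), and use $\chi''>0$ and $\int_{-\delta}^{\delta}\chi''\gtrsim1$. This shows that the fraction of atoms with $|H-\lambda|\le h/4$ is $O(h/N^2)$. The total norm is one, so

$$\|\mathbf 1_{|H-\lambda|\le h}\,u(t)\|_2^2\lesssim h/N^2\qquad\text{for all }h\ge\delta .$$

For $z=\lambda\pm is$, a dyadic decomposition now gives

$$\|Su(t)\|_2^2\lesssim\sum_{j\ge0}4^{-j}\,\frac{2^js}{N^2}\lesssim\sigma^2 .$$

On the other legs of the paths $\sigma\gtrsim1$, and this bound is trivial. Lemma 3 completes the proof. ∎

### F. Proof of the theorem

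Let $\lambda$ be a maximizer at one endpoint of $I$, and keep it fixed. By Lemma 5 we may apply $\mathcal C_\lambda$ to Eq. (19). Adding Eq. (4) and using Eq. (21), we obtain

$$(E+G)\Big|_{t_0}^{t_1}=\operatorname{Re}\Big\{\int_I\langle u,V_t\psi(H)u\rangle dt+4ig\,[K\chi''(H-\lambda)u,u,u,u]\Big\}+O(N^{-1/2}), \tag{24}$$

where $\psi(a)=1+\chi'(a-\lambda)$.

By Eq. (22), $0\le\psi\le1$, and $\psi(a)\lesssim(\delta/N^2)^3=N^{-3/2}$ for $a\le N^2/2$. Since $H\ge1$, Lemma 2 bounds the first term of Eq. (24) by $O(N^{-1/2})$.

For the second term, let $S_1,\dots,S_4$ be the operators $S$ at the four points $\lambda\pm i\delta$ and $\lambda\pm2i\delta$. They have comparable moduli, so they define the same sparse functions, and $\sigma\lesssim N^{-1/4}$ at each point. By Eq. (22),

$$\chi''(H-\lambda)=\frac{3}{2\pi\delta}\,S_1S_2S_3S_4 .$$

Commute $K$ past three of these factors, and use Lemma 4 to move one of them into each of the other slots. This gives

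$$\big|[K\chi''(H-\lambda)u,u,u,u]\big|\lesssim\frac{N^2}{\delta}\Big(\big|[N^{-2}KS_4u,\,S_2^*u,\,S_1u,\,S_3^*u]\big|+\frac1N\Big).$$

Each of the four entries now has norm $\|\cdot\|_I\lesssim N^{-1/4}$. By the $L^4$ estimate the form is $O(1/N)$, so the right side is $O(N^{-1/2})$.

Thus $E+G(\cdot,\lambda)$ changes by $O(N^{-1/2})$ across $I$. Let $t$ be the endpoint at which $\lambda$ is a maximizer, and let $t'$ be the other endpoint. The same $\lambda$ is admissible in the maximum at $t'$, so

$$\mathcal E(t)-\mathcal E(t')\le E(t)+G(t,\lambda)-E(t')-G(t',\lambda)\lesssim N^{-1/2}.$$

Exchanging the roles of the endpoints gives $|\mathcal E(t_1)-\mathcal E(t_0)|\lesssim N^{-1/2}$.

Finally, divide an arbitrary interval of length $T$ into at most $1+T$ intervals of length at most one. Since $|\mathcal E-E|\le C_1N^2$,

$$|E(t+T)-E(t)|\lesssim N^2+(1+T)N^{-1/2}.$$

The choice $N=\max\{N_0,(1+T)^{2/5}\}$ proves Eq. (5). ∎

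## V. CONCLUSION

The competition between trap and lattice found in Ref. [4] obeys a quantitative limit in the full one-dimensional GP equation. However strong the modulation and however weak the trap, the absorbed energy is $O(\tau^{4/5})$ and the width is $O(\tau^{2/5})$. Bogoliubov modes may grow exponentially at first, but the long-time heating rate is zero.

The result is an upper bound. It does not locate the instability threshold, and we have not shown that the exponent $2/5$ is attained. We have not optimized the constant, so the bound is not a numerical prediction for the times simulated in Ref. [4]. The proof uses the integrability of the untrapped cubic equation in one dimension, and it does not cover transverse excitations or effects beyond mean field.
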